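# The Price of Demand Censoring in Inventory Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well an inventory network can be run when the demand distribution is unknown and only sales are observed. Our model allows many products and locations, carry-over, lead times, assembly, shared capacities, and arbitrary correlation across products. The benchmark is the optimal dynamic policy. For every network with convex costs and bounded marginal values of stock, we give a policy whose regret over $T$ periods is $\widetilde O(T^{3/4})$, with polynomial dependence on the size of the network. The policy never explores: it acts optimally for its current demand estimate, and corrects that estimate using shadow prices that the sales reveal. We then show that the exponent $3/4$ is optimal. On a network with $O(\log T)$ shelves, every policy has worst-case regret $\widetilde\Omega(T^{3/4})$, although regret $1+2\sqrt T$ is achievable when demand is observed. Censoring therefore changes the rate of learning in networks, unlike in the classical single-product models, but it brings no curse of dimensionality. The curse does appear if the data are collected offline, or if fixed costs destroy convexity. Our upper bound extends to feature-based demand.

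**Keywords:** censored data, inventory networks, minimax regret, certainty equivalence, shadow prices

## 1. Introduction

A retailer's records show what it sold, which after a stockout is less than what its customers wanted. Hssaine and Sinclair (2024) determined what this censoring costs for one product and one ordering decision. If past inventory was high enough to reveal the critical quantile, the optimal order is learned at the uncensored rate. Otherwise, an explicit loss persists however many samples are available. They close by asking how these insights extend to inventory carry-over and to features.

For a single product, much is now known. When the decision-maker chooses her own stock levels, censoring is essentially free: regret grows at the same square-root rate as with observed demand (Huh and Rusmevichientong 2009, Lugosi et al. 2024, Han et al. 2026).

Most inventory, however, sits in networks, where products share shelf space, components and warehouses. Two things change there. First, it may be impossible to stock everything generously at once, so no decision uncensors the data. Each stock vector exposes a different part of a high-dimensional joint distribution. Second, the optimal policy has no simple form, and it depends on that joint distribution. Existing guarantees consequently assume a special structure, compete with a restricted class of policies, or scale with the support of the demand vector. This leaves the following questions.

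> *Can the optimal policy of a general inventory network be learned from sales alone, without a curse of dimensionality? Must the decision-maker explore to do so? Is censoring still free?*

### 1.1. Main Contributions

**Sales certify optimality.** We consider a network with $n$ shelves and $m$ stock positions, facing i.i.d. demand vectors with an arbitrary joint distribution. Suppose the decision-maker acts optimally for some demand model, which may be wrong. Each period, the model predicts the mean marginal value of each stock position, and the realized marginal values can be computed from sales. We show that her regret is controlled by the bias of these predictions *along her own trajectory* (Theorem 1). Errors elsewhere are irrelevant. This extends the sufficient condition for identifiability of Hssaine and Sinclair (2024) to networks (Corollary 1).

**A near-optimal algorithm that does not explore.** Our algorithm alternates between acting optimally for a demand model and reweighting the model to remove this bias. Its regret against the optimal dynamic policy is at most
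$$11\,\Lambda M m\;T^{3/4}\big(n\ln(T+1)\big)^{1/4},$$
where $M$ bounds each stock level and $\Lambda$ bounds the marginal value of a unit (Theorem 2). The guarantee holds on a single trajectory. It needs no resets, coverage, mixing or density conditions, and no lost-sales indicator. It also holds with features (Proposition 2).

**Censoring changes the rate.** The exponent $3/4$ cannot be improved without superpolynomial dependence on the size of the network (Theorem 3). On the network that shows this, regret $1+2\sqrt T$ is achievable with observed demand. Up to logarithmic factors, censoring therefore squares the time needed to reach per-period regret $\epsilon$, from $\epsilon^{-2}$ to $\epsilon^{-4}$.

**Adaptivity and convexity are both needed.** Offline data may need exponentially many distinct stock vectors to identify a good decision (Proposition 1). With fixed costs, regret can stay linear for exponentially many periods (Theorem 4).

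These results are statistical. Our algorithm solves dynamic programs exactly and stores a distribution on a large grid, and we do not claim that it runs in polynomial time.

**Paper organization.** Section 2 presents the model, and Section 3 shows what sales reveal about optimality. Section 4 gives the algorithm, and Section 5 the lower bounds. Complete proofs are in the appendices.

### 1.2. Related Literature

**Censored demand: a single product.** Besbes and Muharremoglu (2013) study the effect of censoring on the repeated newsvendor. Huh et al. (2011) prove convergence of a myopic Kaplan–Meier policy. In the offline setting, Kumar and Mouchtaki (2026) compute the exact worst-case regret of newsvendor policies, while Qin et al. (2026) and Chen et al. (2026) treat carry-over. With lead times, Zhang et al. (2020) and Agrawal and Jia (2022) obtain square-root regret against the best base-stock policy.

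Closest to our work, Han et al. (2026) obtain optimal offline and episodic rates for one product with carry-over and no lead time. They use a derivative-based cost decomposition for base-stock policies, together with deliberately biased estimates. Theorem 1 is a counterpart of their decomposition for systems with no base-stock structure. In these single-product models, the known rates are faster than our general one.

**Censored demand: several products.** Learning guarantees exist for particular structures, such as a shared warehouse capacity (Shi et al. 2016) or one warehouse supplying several stores (Bekci et al. 2023). Online inventory optimization handles general convex capacity constraints, with order-up-to levels as the benchmark (Hihat et al. 2023, Pineci and Xu 2026). Wan et al. (2024) compete with the optimal policy in general episodic systems with exogenous noise. Their regret scales with an effective dimension that can be as large as the support of the noise, which here is exponential in $n$. To our knowledge, neither a polynomial guarantee for general networks nor the $T^{3/4}$ lower bound was previously known.

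**Techniques.** Learning marginal values from sales goes back at least to Godfrey and Powell (2001). Our pathwise inequality belongs to the duality theory of convex stochastic programs (Rockafellar and Wets 1976), and is close to the gradient penalties of Brown and Smith (2014). The new point is that its terms can be made observable under censoring, and can then be used to correct a wrong model.

The correction is an exponentiated gradient step (Kivinen and Warmuth 1997) on a distribution over scenarios, as in Hardt and Rothblum (2010), with mini-batches as in Dekel et al. (2012). The exponent $3/4$ also arises when contextual bandits are reduced to high-dimensional regression (Foster and Rakhlin 2020). Our main lower bound combines Assouad's method with a random-sign construction of Kahane–Salem–Zygmund type.

## 2. Problem Formulation

**Technical notation.** We write $[k]=\{1,\dots,k\}$, $a\wedge b$ for the coordinatewise minimum, and $v^+,v^-$ for the positive and negative parts of $v$. For $z\in\mathbb R^m$, the vector of its first $n$ coordinates is denoted by $y$, and likewise $y'$ for $z'$ and $y_t$ for $z_t$. Vectors in $\mathbb R^n$ are padded with zeros when subtracted from vectors in $\mathbb R^m$.

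**Model primitives.** The state is a vector in $X=[0,M]^m$ listing the stock of each divisible item at each location and pipeline position. Its first $n$ coordinates are *shelves*, which face demand. The initial state $x_1\in X$ is given. In period $t\in[T]$:

1. The decision-maker moves the stock from $x_t$ to some $z_t\in X$, at a known cost $c(x_t,z_t)$. Infeasible moves cost $+\infty$.
2. A demand vector $D_t\in\mathbb R_+^n$ is drawn from an unknown distribution $G$, independently of the past.
3. She observes only the sales $s_t=y_t\wedge D_t$ and earns $p\cdot s_t$. Unmet demand is lost, and $x_{t+1}=z_t-s_t$.

Linear lost-sales penalties can be included in $p$, since doing so shifts the cost of every policy equally. We assume nothing about $G$. The function $c$ is lower semicontinuous and equals $+\infty$ outside $X\times X$. Every $x\in X$ has at least one feasible move.

**Assumption 1.** There are $\Lambda>0$ and $\alpha\in[0,\Lambda]^m$, with $\alpha_i=p_i$ for $i\in[n]$, such that the following hold for $\kappa(v)=\sum_j(\alpha_jv_j^++\Lambda v_j^-)$.

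- (a) *Convexity.* The function $c$ is jointly convex.
- (b) *Disposal.* If $u\in\mathbb R^n_+$ and $x,x-u\in X$, then $c(x,z)\le c(x-u,z)+\Lambda\|u\|_1$ for all $z$.
- (c) *Bounded marginal values.* For all $x,x',z'\in X$, there is $z\in X$ with
$$c(x,z)+\kappa(z'-z)\le c(x',z')+\kappa(x'-x).$$

Part (b) allows shelf stock to be discarded at a finite cost. Part (c) says that a missing unit in position $j$ costs at most $\alpha_j$, and an extra unit costs at most $\Lambda$. In particular, a unit on a shelf is worth no more than its selling price.

**Example 1 (Flow networks).** Activities run at levels $f$ consume $Af$ and produce $Cf$, where $A$ and $C$ are nonnegative matrices. They may represent purchasing, storing, shipping one step along a pipeline, or assembling. The levels lie in a nonempty compact convex set $\mathcal F$ of nonnegative vectors, which is closed under lowering levels and encodes shared capacities. Let $\gamma$ be a continuous, convex, nondecreasing activity cost, and let $h,\delta\ge0$ be holding and disposal costs. For $x,z\in X$, set
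$$c(x,z)=h\cdot x+\min\{\gamma(f)+\delta\cdot(x-Af):\ f\in\mathcal F,\ Af\le x,\ Cf=z\}.$$
Assumption 1 holds with $\Lambda=\max_j\max\{\alpha_j,h_j+\delta_j\}$, provided that
$$\alpha_jA_{ja}\ \ge\ \sum_l\alpha_lC_{la}+\sum_{l\ne j}\delta_lA_{la}\qquad\text{whenever }A_{ja}>0. \tag{1}$$
We verify this in Appendix A.1. If goods flow acyclically toward the shelves, apart from storage, then a suitable $\alpha$ is obtained from (1) by working backward from the prices. This covers serial, distribution, assembly and multi-sourcing systems with arbitrary lead times. Transshipment between shelves with equal prices also satisfies (1).

**Objective.** Let $J_G(\pi)=\mathbb E\sum_{t=1}^T[c(x_t,z_t)-p\cdot s_t]$ be the expected cost of a policy $\pi$.

**Definition 1 (Regret).** The regret of a policy $\pi$ is
$$\mathrm{Regret}(\pi,G)=J_G(\pi)-\inf_{\pi'}J_G(\pi'),$$
where $\pi'$ ranges over all nonanticipating policies that know $G$ and observe all past *uncensored* demands.

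## 3. What Sales Reveal About Optimality

### 3.1. Observable Shadow Prices

When a shelf sells out, sales do not show whether demand equaled the stock or exceeded it. We remove this ambiguity by rounding demand strictly upward. Fix $\eta>0$ with $M/\eta$ an integer, and let
$$\widetilde D_i=\eta\big(1+\lfloor\min\{D_i,M\}/\eta\rfloor\big).$$
Then $\widetilde D$ lies in the grid $\Xi=\{\eta,2\eta,\dots,M+\eta\}^n$. We denote its distribution by $\widetilde G$. For $d\in\Xi$, the *observation* $o(y,d)$ is the vector whose $i$th coordinate is $d_i$ if $d_i\le y_i$, and $+\infty$ otherwise.

**Fact 1.** *Let $y\in[0,M]^n$ and $s=y\wedge D$. Then $o(y,\widetilde D)$ is a function of $(y,s)$, and $s_i\le y_i\wedge\widetilde D_i\le s_i+\eta$ for all $i$.*

Indeed, if $s_i<y_i$ then $D_i$ is known, and if $s_i=y_i$ then $\widetilde D_i>y_i$. The inequalities follow from $\min\{D_i,M\}<\widetilde D_i\le\min\{D_i,M\}+\eta$.

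A *model* is a distribution $F$ on $\Xi$. Its value functions with $\tau$ periods to go are given by $V_0=0$ and
$$W_\tau(z,d)=-p\cdot(y\wedge d)+V_{\tau-1}(z-y\wedge d),\qquad Q_\tau(z)=\sum_{d\in\Xi}F(d)W_\tau(z,d),$$
$$V_\tau(x)=\min_{z\in X}\{c(x,z)+Q_\tau(z)\}\qquad(x\in X). \tag{2}$$
For $x\notin X$ we set $V_\tau(x)=\inf_{x'\in X}\{V_\tau(x')+\kappa(x'-x)\}$. All these functions are then finite and convex on $\mathbb R^m$, with subgradients in $[-\Lambda,\Lambda]^m$ (Appendix A.2).

**Lemma 1 (Observable shadow prices).** *Fix a model $F$, $\tau\ge1$, $x\in X$, $\psi\in\partial V_\tau(x)$, and a minimizer $z$ in (2). There are vectors*
$$\phi(d)\in[-\Lambda,\Lambda]^m,\qquad\psi^{\rm next}(d)\in\partial V_{\tau-1}(z-y\wedge d)\qquad(d\in\Xi)$$
*that depend on $d$ only through $o(y,d)$ and have the following property. Let $g=\sum_dF(d)\phi(d)$. For all $x',z'\in X$, $d\in\Xi$ and $s'\le y'\wedge d$,*
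$$\begin{aligned}&[c(x,z)-p\cdot(y\wedge d)]-[c(x',z')-p\cdot s']\\&\quad\le\langle\psi,x-x'\rangle-\big\langle\psi^{\rm next}(d),(z-y\wedge d)-(z'-s')\big\rangle+\langle\phi(d)-g,\,z-z'\rangle.\end{aligned} \tag{3}$$

Here $\phi(d)$ is the realized marginal cost of the stock $z$, and $g$ is the model's prediction of it. The proof is in Appendix B.1.

**Definition 2 (Greedy play).** Put $\tilde x_1=x_1$ and $\tilde x_{t+1}=z_t-y_t\wedge\widetilde D_t$. To *play greedily for $F$* on a block of $B$ periods starting at $t_0$, choose any $\psi_{t_0}\in\partial V_B(\tilde x_{t_0})$. Then, in each period $t$ of the block, with $\tau$ periods of the block to go:

1. Choose $z_t$ to minimize (2) at $x=\tilde x_t$.
2. Take $\phi_t$, $g_t$ and $\psi_t^{\rm next}$ from Lemma 1, applied to $(\tilde x_t,\psi_t,z_t)$.
3. Observe sales, record $\phi_t(\widetilde D_t)$, and set $\psi_{t+1}=\psi_t^{\rm next}(\widetilde D_t)$.

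By Fact 1, this procedure uses only sales. By Assumption 1(b), $z_t$ is feasible from the true state $x_t$. All choices are made by fixed rules, and there are only finitely many sequences of observations, so no measurability issue arises.

### 3.2. A Certificate of Optimality

**Theorem 1.** *Split the horizon into $J$ fixed blocks. Let $\pi$ play greedily on each block, for a model that may depend on earlier observations. Let $F_t$ be the model used in period $t$, and define the bias*
$$e_t=\sum_{d\in\Xi}\big(\widetilde G(d)-F_t(d)\big)\phi_t(d).$$
*Under Assumption 1, for every $G$,*
$$\mathrm{Regret}(\pi,G)\le M\sum_{t=1}^T\mathbb E\|e_t\|_1+(J-1)\Lambda Mm+2\Lambda n\eta T.$$

A standard comparison of two dynamic programs involves the model's error along the *optimal* policy's trajectory. Controlling that error is the purpose of exploration and of coverage conditions. No such term appears here. The model need only be accurate about $m$ numbers per period, and $\phi_t(\widetilde D_t)-g_t$ is an observable, unbiased estimate of its error on them.

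**Proof sketch.** Run any competing policy on the same demands, and sum (3) over a block. The terms in $\psi$ telescope. Both policies choose their stock before demand arrives, so the last term of (3) has conditional mean $\langle e_t,z_t-z_t'\rangle\le M\|e_t\|_1$. Appendix B.2 gives the details. ∎

### 3.3. Consequences for Offline Data

Suppose sales were recorded at a set $\mathcal H\subset[0,M]^n$ of historical shelf vectors. Following Hssaine and Sinclair (2024), let the *ambiguity set* consist of all demand distributions that give the same distribution of sales as $G$ at every $\lambda\in\mathcal H$.

**Corollary 1.** *Let $F$ be a model under which $o(\lambda,\cdot)$ has the same distribution as under $\widetilde G$, for every $\lambda\in\mathcal H$. Let $\pi$ play greedily for $F$ on one block of length $T$. Suppose every shelf vector that $\pi$ can choose is coordinatewise at most some $\lambda\in\mathcal H$. Then $\pi$ has regret at most $2\Lambda n\eta T$ under every distribution in the ambiguity set.*

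To see this, note that $o(y,d)$ is a function of $o(\lambda,d)$ when $y\le\lambda$. By Fact 1, the distribution of $o(\lambda,\widetilde D)$ is the same throughout the ambiguity set. Hence $e_t=0$ in Theorem 1.

For the newsvendor, with $\lambda$ on the grid, the condition says that $\mathbb P(D<\lambda)$ is at least the critical ratio, provided ties are broken toward smaller orders. This is the condition of Hssaine and Sinclair (2024). With one product, a single high stock level ensures it. In a network there may be no comparably small design.

**Proposition 1.** *For each odd $k$, there is a convex single-period problem with $2k$ shelves and $M=\Lambda=1$ with the following property. For every set $\mathcal H$ of fewer than $2^k$ feasible shelf vectors, there are two demand distributions with identical sales distributions on $\mathcal H$ such that every decision has regret at least $1/(12\sqrt k)$ under one of them.*

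The proof is in Appendix B.6. Thus a polynomial guarantee for all $G$ requires stock levels that respond to the data.

## 4. A Near-Optimal Algorithm

### 4.1. Algorithm Description

By Theorem 1, it suffices to keep the bias of the shadow prices small. Our algorithm, *Shadow Price Calibration* (SPC), compares realized and predicted prices after each block. It then moves probability toward the demand scenarios that would have produced errors in the same direction.

> **Algorithm 1: Shadow Price Calibration (SPC)**
>
> Set $\eta=M/T$, $\ell=\ln|\Xi|=n\ln(T+1)$, and $B=\lfloor\sqrt{T/\ell}\rfloor$. Let $F$ be uniform on $\Xi$. For each successive block of $B$ periods, the last of which may be shorter:
>
> 1. Play greedily for $F$ on the block.
> 2. For each period $t$ of the block and each $d\in\Xi$, compute
> $$r_t(d)=\frac{\big\langle\phi_t(d)-g_t,\ \phi_t(\widetilde D_t)-g_t\big\rangle}{4\Lambda^2m}.$$
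> 3. Replace $F$ by the distribution proportional to $F(d)\exp\big(\frac1{4B}\sum_{t\in\text{block}}r_t(d)\big)$.

### 4.2. Algorithm Analysis

**Theorem 2.** *Suppose Assumption 1 holds and $T\ge\max\{2,n\ln(T+1)\}$. For every demand distribution $G$ and every initial state,*
$$\mathrm{Regret}(\mathrm{SPC},G)\le11\,\Lambda Mm\;T^{3/4}\big(n\ln(T+1)\big)^{1/4}.$$

The factor $\Lambda Mm$ bounds the value of a fully stocked network, so it sets the scale of costs. On this scale, per-period regret falls below $\epsilon$ after $\widetilde O(n/\epsilon^4)$ periods. For large $n$, this is far too few periods to estimate the joint demand distribution in total variation, and SPC does not try to do so.

**Proof sketch.** The score $r_t$ has mean zero under $F$. In conditional expectation, its mean under $\widetilde G$ is the normalized squared bias $\|e_t\|_2^2/(4\Lambda^2m)$. So whenever the prices are biased, the update moves $F$ toward $\widetilde G$ in relative entropy, up to a noise term. The relative entropy starts below $\ell$ and cannot become negative. This yields the following bound.

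**Lemma 2.** *Under SPC, $\ \sum_{t=1}^T\mathbb E\|e_t\|_2^2\le40\,\Lambda^2m\sqrt{T\ell}$.*

Theorem 2 then follows from Theorem 1 and the Cauchy–Schwarz inequality. Both proofs are in Appendix B.3. ∎

### 4.3. Feature-Based Demand

Suppose a feature $w_t$ in a finite set $\mathcal W$ is observed before $z_t$ is chosen, with $w_1$ given. The cost $c$ may depend on $w_t$, provided Assumption 1 holds with common $\alpha$ and $\Lambda$. Demands and features evolve as
$$(D_t,w_{t+1})=\xi_t(w_t),$$
where the $\xi_t:\mathcal W\to\mathbb R_+^n\times\mathcal W$ are i.i.d. random maps with an unknown distribution. Round the demand part of each map with $\eta=M/T$, and suppose the rounded maps lie in a known finite set $\Xi$.

**Proposition 2.** *If $T\ge\ell\ge\max\{1,\ln|\Xi|\}$, then SPC, run with models on $\Xi$ and this value of $\ell$, has regret at most $11\Lambda Mm\,T^{3/4}\ell^{1/4}$ against the optimal feature-dependent dynamic policy.*

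For example, let features in $\mathcal W\subset\mathbb R^q$ be i.i.d. with an unknown distribution. Let $D_{t,i}=(\zeta_{t,i}\cdot w_t)^+$, where the coefficients are drawn afresh each period from an arbitrary unknown joint distribution. This includes linear demand with additive noise that is correlated across products. One may then take
$$\ell=nq\ln(1+T|\mathcal W|)+\ln|\mathcal W|,$$
so the bound remains polynomial when $\mathcal W$ is exponentially large. See Appendix B.4.

## 5. Lower Bounds

### 5.1. The Exponent 3/4 Is Optimal

Let $k$ be odd, and let $K=(k+1)/2$. The network $\mathcal N_k$ has $2k$ products, indexed by $I=[k]\times\{1,2\}$. Each product has a *store* shelf and an *outlet* shelf, both with capacity one and price one. Stores are replenished for free. An outlet can be stocked only with the previous period's leftover from its store.

Outlet leftovers are pooled and sold to a wholesaler, who buys up to $K$ units at price one. Before demand arrives, the decision-maker may also pre-order $a\in[0,1]$ units for the wholesaler, at unit cost $1/2$. Formally, $x_1=0$ and
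$$c(x,z)=\begin{cases}\tfrac12z^{\rm pre}-\min\{K,\ x^{\rm pre}+\|x^{\rm out}\|_1\}&\text{if }z^{\rm out}\le x^{\rm store},\\+\infty&\text{otherwise.}\end{cases}$$
Here $n=4k$ and $m=4k+1$. Assumption 1 holds with $M=\Lambda=1$ and all $\alpha_j=1$. Indeed, $c$ is convex, and it is nonincreasing in $x$. For part (c), take $z=z'$ except that $z^{\rm out}=z'^{\,\rm out}\wedge x^{\rm store}$.

**Theorem 3.** *Let $k$ be odd and $T\ge k4^k$. On the network $\mathcal N_k$:*

*(i) For every possibly randomized policy $\pi$ that observes only sales, there is a demand distribution $G$ with*
$$\mathrm{Regret}(\pi,G)\ge\frac1{144}\sqrt{\frac{2^kT}{k}}.$$
*If $k$ is the largest odd integer with $k4^k\le T$, then $n\le2\log_2T$ and this bound is at least $\frac1{380}(T/\ln T)^{3/4}$.*

*(ii) If demand is observed, there is a policy with regret at most $1+2\sqrt T$ for every $G$.*

By Theorems 2 and 3, the minimax regret on these networks is $T^{3/4}$ up to logarithmic factors. No bound of the form $\mathrm{poly}(m)\,T^{\gamma}$ with $\gamma<3/4$ can hold for all networks with $M=\Lambda=1$. Any general bound of order $\sqrt T$ must have a constant that is exponential in $n$. Part (ii) shows that censoring is the cause.

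**Proof sketch.** Call a set $S\subset I$ a *transversal* if it contains exactly one product from each of the $k$ pairs. We choose store demand so that only a random transversal reaches the outlets. The best pre-order depends on the median of their total leftover, and this median is decided by a small bias in the parity of their demands.

Each of the $2^k$ transversals has its own hidden sign, and sales on one transversal say nothing about the sign of another. Each is seen about $T/2^k$ times, so a bias of order $\sqrt{2^k/T}$ cannot be reliably detected. On the other hand, $2^k$ biases with random signs fit into one joint distribution as long as they are of order at most $1/\sqrt{k2^k}$. The two scales meet near $T^{-1/4}$. Appendix B.5 gives the formal proof. ∎

### 5.2. Fixed Costs Bring a Curse of Dimensionality

**Theorem 4.** *For each odd $k\ge3$, there is a network with $n=m=2k$ and $M=\Lambda=1$ that satisfies Assumptions 1(b) and 1(c), and whose cost is convex apart from a fixed charge for each stocked shelf, such that the following holds. For every $T\le2^{k-1}$ and every policy $\pi$ that observes only sales, there is $G$ with*
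$$\mathrm{Regret}(\pi,G)\ge\frac{T-1}{23\sqrt k}.$$

Without convexity, marginal values no longer point toward the optimum, and the decision-maker must search through the assortments one at a time. The proof is in Appendix B.7.

## 6. Conclusion

In convex inventory networks, sales contain enough information to match the optimal dynamic policy, without exploration and with polynomial dependence on the size of the network. The worst-case regret is of order $T^{3/4}$, on networks where observed demand would give order $\sqrt T$. Offline data collection and fixed costs can each make the problem exponentially harder.

Three questions remain open. The first is whether the calibration step can be implemented efficiently, given an approximate planner. The second is which restrictions on the correlation of demand restore a square-root rate. The third is what happens when demand responds to stock levels, as under stockout-based substitution, where convexity generally fails.

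## Appendix A: Useful Facts

### A.1. Flow networks satisfy Assumption 1

Convexity and lower semicontinuity are preserved by minimizing over the compact convex set $\mathcal F$. The choice $f=0$ is always feasible.

The function $\kappa$ is subadditive, and it is additive across coordinates. It therefore suffices to prove (c) when $x$ and $x'$ differ in one coordinate $j$, and then to change coordinates one at a time. We may assume $c(x',z')<\infty$. Let $f'$ attain it.

If $x_j>x_j'$, keep $f'$ and $z'$. The cost rises by $(h_j+\delta_j)(x_j-x_j')\le\kappa(x'-x)$. This also proves (b).

If $x_j<x'_j$, lower the activities that use $j$ until its consumption has fallen by $v=((Af')_j-x_j)^+\le x_j'-x_j$. Call the result $f$, and let $z=Cf\le z'$. The holding cost, the activity cost and the disposal cost of $j$ do not increase. By (1), the extra disposal cost of the other items, plus $\kappa(z'-z)$, equals
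$$\sum_a(f'_a-f_a)\Big(\sum_{l\ne j}\delta_lA_{la}+\sum_l\alpha_lC_{la}\Big)\le\alpha_jv\le\kappa(x'-x).\qquad∎$$

### A.2. Regularity of the value functions

Call $f:\mathbb R^m\to\mathbb R$ *regular* if it is convex and $f(x)\le f(x')+\kappa(x'-x)$ for all $x,x'$. Since $\kappa(v)\le\Lambda\|v\|_1$, the subgradients of a regular function lie in $[-\Lambda,\Lambda]^m$.

**Lemma 3.** *For all $\tau\ge1$ and $d\in[0,\infty]^n$, the functions $W_\tau(\cdot,d)$, $Q_\tau$ and $V_\tau$ are regular, and*
$$W_\tau(z,d)=\min\{-p\cdot u+V_{\tau-1}(z-u):\ u\in\mathbb R^n,\ u\le y\wedge d\}. \tag{4}$$

*Proof.* The function $V_0$ is regular. Suppose $V_{\tau-1}$ is regular, and let $s=y\wedge d$. For $u\le s$,
$$V_{\tau-1}(z-s)\le V_{\tau-1}(z-u)+\kappa(s-u)=V_{\tau-1}(z-u)+p\cdot(s-u).$$
This proves (4). Hence $W_\tau(\cdot,d)$ is a partial minimum of a jointly convex function, and is convex. Next, with $s'=y'\wedge d$,
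$$W_\tau(z,d)-W_\tau(z',d)\le p\cdot(s'-s)+\kappa\big((z'-s')-(z-s)\big)\le\kappa(z'-z).$$
The last step holds coordinate by coordinate. On shelf $i$, the differences in sales and in leftovers both have the weak sign of $y'_i-y_i$, and they sum to it. Thus $W_\tau(\cdot,d)$ and $Q_\tau$ are regular.

The minimum in (2) is attained, by lower semicontinuity and compactness, and it is convex and bounded below on $X$. For $x,x'\in X$, let $z'$ be optimal at $x'$ and take $z$ from Assumption 1(c). Then
$$V_\tau(x)\le c(x,z)+Q_\tau(z')+\kappa(z'-z)\le V_\tau(x')+\kappa(x'-x).$$
So the formula $V_\tau(x)=\inf_{x'\in X}\{V_\tau(x')+\kappa(x'-x)\}$ holds on all of $\mathbb R^m$. Its right side is finite, and it is regular because $\kappa$ is convex and subadditive. ∎

### A.3. Passing a subgradient through a minimization

We use two standard facts (Rockafellar 1970, Theorems 23.4 and 23.8). A finite convex function on Euclidean space has a subgradient at every point. If $f_1$ is proper convex and $f_2$ is finite convex, then $\partial(f_1+f_2)=\partial f_1+\partial f_2$.

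**Lemma 4.** *Let $e$ be proper convex on $\mathbb R^m\times\mathbb R^m$, and let $f,U$ be finite convex on $\mathbb R^m$. Suppose $U(a)\le e(a,b)+f(b)$ for all $(a,b)$, with equality at $(a_0,b_0)$. For every $u\in\partial U(a_0)$, there is $v\in\partial f(b_0)$ such that*
$$e(a_0,b_0)-e(a,b)\le\langle u,a_0-a\rangle-\langle v,b_0-b\rangle\qquad\text{for all }(a,b).$$

*Proof.* We have $e(a,b)+f(b)\ge U(a)\ge e(a_0,b_0)+f(b_0)+\langle u,a-a_0\rangle$. So $(u,0)$ is a subgradient of $e(a,b)+f(b)$ at $(a_0,b_0)$. By the sum rule, $(u,-v)\in\partial e(a_0,b_0)$ for some $v\in\partial f(b_0)$. This is the claim. ∎

### A.4. Parities

Let $k$ be odd and $K=(k+1)/2$. For $u\in\{0,1\}^I$ and a transversal $S$, define
$$L_S(u)=|\{i\in S:u_i=0\}|,\qquad\chi_S(u)=(-1)^{L_S(u)+K-1},\qquad\beta=2^{-k}\binom{k-1}{K-1}.$$
Averaging $\chi_S$ over any one coordinate in $S$ gives zero.

**Lemma 5.** *We have $\beta\ge1/\sqrt{8k}$. For uniform $u$, we have $\mathbb P(L_S<K)=1/2$ and $\mathbb E[\chi_S\mathbf 1\{L_S<K\}]=\beta$. If $k\ge3$, then also $\mathbb E[\chi_S\min\{K,L_S\}]=-\beta/2$.*

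*Proof.* The bound on $\beta$ is immediate for $k=1$. Otherwise it follows from $\binom{2j}j\ge4^j/(2\sqrt j)$. The probability is $1/2$ by symmetry. The first expectation follows from the identity
$$\sum_{l\le j}(-1)^l\binom kl=(-1)^j\binom{k-1}j.$$
For the second, write $\min\{K,L\}=K-\sum_{j=0}^{K-1}\mathbf 1\{L\le j\}$ and apply the identity twice. This gives $-2^{-k}\binom{k-2}{K-1}=-\beta/2$. ∎

## Appendix B: Omitted Proofs

### B.1. Proof of Lemma 1

Apply Lemma 4 with $e=c$, $f=Q_\tau$ and $U=V_\tau$. It gives $g\in\partial Q_\tau(z)$ such that, for all $x',z'$,
$$c(x,z)-c(x',z')\le\langle\psi,x-x'\rangle-\langle g,z-z'\rangle. \tag{5}$$
By the sum rule, $g=\sum_dF(d)\phi(d)$, where each $\phi(d)$ is a subgradient of $W_\tau(\cdot,d)$ at $z$.

Let $o=o(y,d)$. The vectors $o$ and $d$ differ only in coordinates where $d_i>y_i$ strictly. So $W_\tau(\cdot,d)$ and $W_\tau(\cdot,o)$ agree in a neighborhood of $z$, and they have the same subdifferential at $z$. This set is convex. We may therefore replace $\phi$, on each class $\{d:o(y,d)=o\}$, by its $F$-weighted average over that class. On a class of zero probability, we use any one subgradient. This leaves $g$ unchanged and makes $\phi(d)$ a function of $o$. By Lemma 3, $\phi(d)\in[-\Lambda,\Lambda]^m$.

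Now fix $o$. Define $e(z',b)=-p\cdot u$ if $b=z'-u$ for some $u\in\mathbb R^n$ with $u\le y'\wedge o$, and $e(z',b)=+\infty$ otherwise. This function is proper and convex. By (4), Lemma 4 applies with $f=V_{\tau-1}$ and $U=W_\tau(\cdot,o)$, at the point $(z,z-y\wedge o)$ and with the subgradient $\phi(d)$.

Since $y\wedge o=y\wedge d$, we obtain $\psi^{\rm next}(d)\in\partial V_{\tau-1}(z-y\wedge d)$, depending only on $o$, such that
$$-p\cdot(y\wedge d)+p\cdot s'\le\langle\phi(d),z-z'\rangle-\big\langle\psi^{\rm next}(d),(z-y\wedge d)-(z'-s')\big\rangle \tag{6}$$
whenever $s'\le y'\wedge o$. As $d\le o$, this includes every $s'\le y'\wedge d$. Adding (5) and (6) gives (3). ∎

### B.2. Proof of Theorem 1

Let $\pi'$ be any benchmark policy with finite expected cost. Let $(x'_t,z'_t,s'_t)$ be its trajectory on the same demands. By Fact 1, $s_t'\le y_t'\wedge\widetilde D_t$. So (3) applies in every period, with $x=\tilde x_t$ and $d=\widetilde D_t$.

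Sum (3) over a block that starts at $t_0$. The terms in $\psi$ telescope, and the last of them vanishes because $\partial V_0=\{0\}$. Thus
$$\begin{aligned}&\sum_{t\in\text{block}}\Big([c(\tilde x_t,z_t)-p\cdot(y_t\wedge\widetilde D_t)]-[c(x'_t,z'_t)-p\cdot s'_t]\Big)\\&\qquad\le\langle\psi_{t_0},\tilde x_{t_0}-x'_{t_0}\rangle+\sum_{t\in\text{block}}\langle\phi_t(\widetilde D_t)-g_t,z_t-z_t'\rangle.\end{aligned}$$
The first term on the right is zero for the first block, and at most $\Lambda Mm$ for every other block.

Condition on $D_1,\dots,D_{t-1}$ and on any randomization used by $\pi'$. Then $\phi_t(\cdot)$, $g_t$, $z_t$ and $z'_t$ are fixed, while $\widetilde D_t$ has distribution $\widetilde G$. The $t$th summand on the right therefore has conditional mean $\langle e_t,z_t-z'_t\rangle\le M\|e_t\|_1$.

It remains to compare rounded and actual costs. By Fact 1, $x_t-\tilde x_t$ is nonnegative, is supported on the shelves, and has $\ell_1$ norm at most $n\eta$. Assumption 1(b) gives $c(x_t,z_t)\le c(\tilde x_t,z_t)+\Lambda n\eta$. Similarly, $-p\cdot s_t\le-p\cdot(y_t\wedge\widetilde D_t)+\Lambda n\eta$. Summing over blocks and taking the supremum over $\pi'$ completes the proof. ∎

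### B.3. Proofs of Lemma 2 and Theorem 2

*Proof of Lemma 2.* Let $\theta=1/(4B)$, $\epsilon_t=\|e_t\|_2/(2\Lambda\sqrt m)$ and $\mathcal E=\sum_t\mathbb E\epsilon_t^2$. Since $\|\phi_t(d)-g_t\|_2\le2\Lambda\sqrt m$, we have $|r_t(d)|\le1$. By the definition of $g_t$, we have $\sum_dF_t(d)r_t(d)=0$.

Let $\mu_t(d)$ be the conditional mean of $r_t(d)$ given the history before period $t$. Then $\mu_t(d)=\langle\phi_t(d)-g_t,e_t\rangle/(4\Lambda^2m)$, so
$$|\mu_t(d)|\le\epsilon_t,\qquad\sum_d\widetilde G(d)\mu_t(d)=\epsilon_t^2. \tag{7}$$

Consider one block, with model $F$ and updated model $F'$. Let $R(d)=\sum_{t\in\text{block}}r_t(d)$, so that $|\theta R(d)|\le1/4$. Using $e^v\le1+v+v^2$ for $|v|\le1$, and $\sum_dF(d)R(d)=0$, we get
$$\begin{aligned}\mathrm{KL}(\widetilde G\|F')-\mathrm{KL}(\widetilde G\|F)&=-\theta\sum_d\widetilde G(d)R(d)+\ln\sum_dF(d)e^{\theta R(d)}\\&\le-\theta\sum_d\widetilde G(d)R(d)+\theta^2\sum_dF(d)R(d)^2.\end{aligned} \tag{8}$$

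Let $\mathbb E_0$ denote expectation given the history before the block, which determines $F$. For each $d$, the variables $r_t(d)-\mu_t(d)$ are martingale differences with conditional variance at most one. Together with (7), this gives
$$\mathbb E_0R(d)^2\le2\,\mathbb E_0\Big(\sum_{t\in\text{block}}\mu_t(d)\Big)^2+2|\text{block}|\le2B\sum_{t\in\text{block}}\mathbb E_0\epsilon_t^2+2|\text{block}|.$$

Take expectations in (8), use (7) for the linear term, and sum over blocks. The initial relative entropy is at most $\ell$, and the final one is nonnegative. Hence
$$-\ell\le-\theta\mathcal E+2\theta^2B\,\mathcal E+2\theta^2T=-\tfrac\theta2\mathcal E+2\theta^2T.$$
So $\mathcal E\le8B\ell+T/B$. Since $T\ge\ell$, we have $\frac12\sqrt{T/\ell}\le B\le\sqrt{T/\ell}$. Therefore $\mathcal E\le10\sqrt{T\ell}$, which is the claim. ∎

*Proof of Theorem 2.* By the Cauchy–Schwarz inequality and Lemma 2,
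$$M\sum_t\mathbb E\|e_t\|_1\le M\Big(mT\sum_t\mathbb E\|e_t\|_2^2\Big)^{1/2}\le\sqrt{40}\,\Lambda Mm\,T^{3/4}\ell^{1/4}.$$
The number of blocks satisfies $J-1\le T/B\le2\sqrt{T\ell}\le2T^{3/4}\ell^{1/4}$. The rounding term in Theorem 1 is $2\Lambda Mn\le2\Lambda Mm\,T^{3/4}\ell^{1/4}$, because $\ell\ge1$. The result follows since $\sqrt{40}+4<11$. ∎

### B.4. Proof of Proposition 2

A model is now a distribution $F$ on the set $\Xi$ of rounded maps. Write $c_w$ for the cost under feature $w$, and replace the recursion by
$$W_\tau(z,d,w')=-p\cdot(y\wedge d)+V_{\tau-1}(z-y\wedge d,w'),$$
$$Q_\tau(z,w)=\sum_{\xi\in\Xi}F(\xi)W_\tau(z,\xi(w)),\qquad V_\tau(x,w)=\min_{z\in X}\{c_w(x,z)+Q_\tau(z,w)\}.$$
The induction in Lemma 3 holds for all values of the feature simultaneously.

For a map with $\xi(w)=(d,w')$, define the observation to be $(o(y,d),w')$. It is available to the decision-maker before her next move. The subdifferential of $W_\tau(\cdot,d,w')$ at $z$ depends only on this observation. The proof of Lemma 1 thus gives $\phi(\xi)$ and $\psi^{\rm next}(\xi)$ that are functions of the observation and satisfy (3).

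Features are exogenous, so the benchmark faces the same $w_t$, and hence the same cost function, as the algorithm. Also, $\xi_t$ is independent of the past. The proof of Theorem 1 therefore applies, with $\widetilde G$ now the distribution of the rounded map. The proofs of Lemma 2 and Theorem 2 use $\Xi$ only through the bound $\ln|\Xi|\le\ell$. This proves the proposition.

In the linear example, the rounded demand map of product $i$ is determined by the indicators $\mathbf 1\{\zeta_i\cdot w\ge j\eta\}$, for $w\in\mathcal W$ and $j\in[T]$. These $T|\mathcal W|$ halfspaces in $\mathbb R^q$ produce at most $(1+T|\mathcal W|)^q$ patterns. The feature part of the map is one of $|\mathcal W|$ constants. This gives the stated value of $\ell$. ∎

### B.5. Proof of Theorem 3

**Reduction to the pre-order.** Assign each wholesale payment to the period whose leftovers produced it. The total cost is then $\sum_t\mathcal C_t$, where
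$$\mathcal C_t=\tfrac12a_t-\|s_t\|_1-\mathbf 1\{t<T\}\min\big\{K,\ a_t+\|(z_t^{\rm out}-D_t^{\rm out})^+\|_1\big\}.$$
For fixed $a_t$, this is nonincreasing in every shelf level. Every feasible policy has $z_1^{\rm out}=0$ and $z_t^{\rm out}\le(\mathbf 1-D^{\rm store}_{t-1})^+$ for $t\ge2$.

Call a policy *full* if it fills every store and moves all store leftovers to the outlets. A full policy attains all these upper bounds at once. So, on every demand path, any policy costs at least as much in each period as the full policy with the same pre-orders. The optimal policy is full, and it chooses each $a_t$ to minimize the conditional mean of $\mathcal C_t$.

**Proof of (ii).** Use a full policy with $a_T=0$. For $t<T$, the problem is to minimize
$$f_t(a)=\mathbb E\big[a/2-\min\{K,a+L\}\big]\quad\text{over }a\in[0,1],$$
where $L$ is the total outlet leftover under the current outlet stock and a fresh demand. The right derivative of $f_t$ is $1/2-\mathbb P(L<K-a)$. In periods 1 and 2, any choice loses at most $1/2$.

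For $t\ge3$, minimize the empirical version of $f_t$ computed from $D_1,\dots,D_{t-2}$. These samples are independent of the current outlet stock. The loss is at most the uniform distance $Z$ between the empirical and true cdfs of $L$. With $N$ samples, $\mathbb P(Z>v)\le2e^{-2Nv^2}$ (Massart 1990). Hence $\mathbb EZ^2\le(1+\ln2)/(2N)$ and $\mathbb EZ\le1/\sqrt N$. Summing over periods gives regret at most $1+2\sqrt T$.

**Proof of (i).** We proceed in four steps.

*Step 1: The distributions.* Store demand is zero on a uniformly random transversal and one elsewhere. Let $S_t$ be the transversal drawn in period $t-1$. In period $t\ge2$, only the outlets in $S_t$ can hold stock.

Let $\varepsilon^2=2^k/(10T)$, so that $\varepsilon^2\le1/(10k2^k)\le1/20$. For signs $\sigma=(\sigma_S)$ indexed by the transversals, let outlet demand $u\in\{0,1\}^I$ be independent of store demand, with mass function
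$$P_\sigma(u)=4^{-k}\Big(1+\varepsilon\sum_S\sigma_S\chi_S(u)\Big).$$
These numbers sum to one. Call $\sigma$ *valid* if they are all nonnegative. By Hoeffding's inequality and a union bound over $u$, a uniformly random $\sigma$ is invalid with probability at most
$$4^k\exp\Big(-\frac1{2^{k+1}\varepsilon^2}\Big)\le(4e^{-5})^k\le\frac18. \tag{9}$$
Every transversal other than $S$ has a coordinate outside $S$. The marginal of $P_\sigma$ on $S$ is therefore
$$2^{-k}\big(1+\varepsilon\sigma_S\chi_S(u)\big). \tag{10}$$

*Step 2: Regret as estimation error.* Let $\sigma$ be valid, and write $G_\sigma$ for the resulting demand distribution. For an integer $L$ and $a\in[0,1]$,
$$\min\{K,a+L\}=\min\{K,L\}+a\mathbf 1\{L<K\}.$$
By (10) and Lemma 5, $\mathbb P(L_S<K)=1/2+\varepsilon\beta\sigma_S$. So for $2\le t<T$, the conditional mean of $\mathcal C_t$ under a full policy is $-\varepsilon\beta\sigma_{S_t}a_t$ plus a term that does not depend on $a_t$. The optimal pre-order is $a_t^\star=\mathbf 1\{\sigma_{S_t}=1\}$, and
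$$\mathrm{Regret}(\pi,G_\sigma)\ge\varepsilon\beta\sum_{t=2}^{T-1}\mathbb E_\sigma|a_t-a_t^\star|. \tag{11}$$

*Step 3: The signs are hard to estimate.* The pre-order $a_t$ is a function of the policy's randomization, of $S_2,\dots,S_t$, and of the outlet demands on $S_{t'}$ in the periods $2\le t'<t$. Given the transversals, these demands are independent, with distributions (10). Since (10) is a positive probability mass function for every $\sigma$, it defines $\mathbb E_\sigma|a_t-a_t^\star|$ for invalid $\sigma$ as well.

Draw $\sigma$ uniformly. Condition on $S_2,\dots,S_t$ and on all signs except $\sigma_{S_t}$. The remaining sign affects only the $N_t$ earlier periods with $S_{t'}=S_t$. Each such period contributes relative entropy
$$\varepsilon\ln\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon^2$$
between the two hypotheses. By Pinsker's inequality, their total variation distance $\mathrm{TV}$ is at most $\sqrt{3\varepsilon^2N_t/2}$. Since $\mathbb EN_t\le T/2^k$, we get $\mathbb E\,\mathrm{TV}\le\sqrt{3/20}<1/2$.

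As $a_t\in[0,1]$, the mean of $|a_t-a_t^\star|$, averaged over the two hypotheses, is at least $(1-\mathrm{TV})/2$. So the average of $\mathbb E_\sigma|a_t-a_t^\star|$ over $\sigma$ is at least $1/4$.

*Step 4: Conclusion.* By (9), invalid signs contribute at most $1/8$ to this average. Hence some valid $\sigma$ makes the sum in (11) at least $(T-2)/8\ge T/16$, where we used $T\ge4$. For this $\sigma$,
$$\mathrm{Regret}(\pi,G_\sigma)\ge\sqrt{\frac{2^k}{10T}}\cdot\frac1{\sqrt{8k}}\cdot\frac T{16}\ge\frac1{144}\sqrt{\frac{2^kT}k}.$$
If $k$ is the largest odd integer with $k4^k\le T$, then $T<(k+2)4^{k+2}\le48k4^k$. So $2^k>\sqrt{T/(48k)}$. The final claim follows from $k\le\frac12\log_2T\le\ln T$ and $144\cdot48^{1/4}<380$. ∎

### B.6. Proof of Proposition 1

Take $2k$ shelves indexed by $I$, each with price one. The two shelves in each pair share one unit of space, so $y_{j,1}+y_{j,2}\le1$. The pre-order is $a\in[0,1/2]$, and the wholesaler buys up to $K/2$ units. The expected cost is
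$$\tfrac12a-\mathbb E\Big[\|y\wedge D\|_1+\min\big\{K/2,\ a+\|(y-D)^+\|_1\big\}\Big].$$
The revenue inside the expectation equals $\min\{\|y\wedge D\|_1+K/2,\ a+\|y\|_1\}$, so the cost is convex in $(y,a)$.

A feasible shelf vector exceeds $1/2$ on every shelf of at most one transversal. Since $|\mathcal H|<2^k$, there is a transversal $S$ such that every $\lambda\in\mathcal H$ has $\lambda_i\le1/2$ for some $i\in S$.

For $\sigma=\pm1$, define $G_\sigma$ as follows. Demand is zero outside $S$. On $S$, it is $D_i=(1+u_i)/2$, where $u$ is uniform conditional on $\chi_S(u)=\sigma$. At any $\lambda\in\mathcal H$, sales depend on only a proper subset of the coordinates $(u_i)_{i\in S}$. Every such subset is uniform under both signs. So the two sales distributions agree.

Under either distribution, moving stock from a shelf outside $S$ to its partner cannot lower revenue. Neither can filling the shelves in $S$. So any decision $(y,a)$ costs at least as much as $(\mathbf 1_S,a)$, whose total leftover is $L_S/2$. By Lemma 5, the cost of $(\mathbf 1_S,a)$ is $-\sigma\beta a$ plus a term that does not depend on $a$.

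The regrets under the two signs are therefore at least $\beta(1/2-a)$ and $\beta a$. Their average is $\beta/4\ge1/(12\sqrt k)$. ∎

### B.7. Proof of Theorem 4

Use the shelves and space constraints of Appendix B.6, with no pre-order and $x_1=0$. For feasible $z$, let
$$c(x,z)=\tfrac12|\{i:z_i>0\}|-\min\{K/2,\|x\|_1\}.$$
This cost is nonincreasing and $1$-Lipschitz in $x$ for the $\ell_1$ norm. So Assumptions 1(b) and 1(c) hold, the latter with $z=z'$. As before, assign each wholesale payment to the period whose leftovers produced it.

For a hidden transversal $S^\star$, let $D_i=(1+u_i)/2$ for all $i\in I$, where $u$ has mass function $4^{-k}(1-\chi_{S^\star}(u))$. Given a shelf vector $y$, let $S(y)$ contain the better-stocked shelf of each pair, with ties broken by a fixed rule.

We claim that, for every demand realization, $y$ costs at least as much as $\mathbf 1_{S(y)}$. This follows by modifying one pair at a time:

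- If both shelves are stocked, emptying them saves one in fixed charges and loses at most one in revenue.
- If neither is stocked, filling one costs $1/2$ and earns at least $1/2$.
- If exactly one is stocked, filling it cannot increase the cost.

For $S\ne S^\star$, the restriction of $u$ to $S$ is uniform. Each single coordinate of $u$ is uniform, so all transversals have the same expected sales. By Lemma 5, $S^\star$ earns $\beta/4$ more in expected wholesale revenue than any other transversal. Hence
$$\mathrm{Regret}(\pi,G)\ge\frac\beta4\sum_{t=1}^{T-1}\mathbb P\big(S(y_t)\ne S^\star\big).$$

Shelves outside $S(y)$ hold at most $1/2$ and always sell out. So sales depend on $u$ only through its restriction to $S(y)$. Until the first period with $S(y_t)=S^\star$, the observations are therefore distributed as if $u$ were uniform on $\{0,1\}^I$. The probability that such a period occurs is thus the same as under uniform $u$.

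Under uniform $u$, the policy tries at most $T$ transversals. So for some $S^\star$, this probability is at most $T/2^k\le1/2$. For that $S^\star$, the regret is at least $(T-1)\beta/8\ge(T-1)/(23\sqrt k)$. ∎
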